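\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title[Intermediate divergence]{Finitely presented groups can have intermediate divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F65; Secondary: 20F06, 20F67.}

\begin{abstract}
We construct finitely presented groups whose divergence is superpolynomial and subexponential. Among the functions we realize are $e^{n^\alpha}$, for every computable $\alpha\in(0,1)$, and $e^{n/\log n}$. The groups are acylindrically hyperbolic, and they are neither relatively hyperbolic nor strongly thick. They are built from a graphical small cancellation labelling of an infinite square complex with finitely generated fundamental group.
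\end{abstract}

\maketitle

\section{Introduction}

The divergence of a 1-ended group is a quasi-isometry invariant that records how long a path in the Cayley graph has to be in order to go around a ball. Gruber and Sisto \cite{GS} described the problem of deciding which functions arise in this way as wide open. Using small cancellation theory, they found the first groups whose divergence enters the gap between polynomial and exponential functions. Their groups are infinitely presented, and the divergence functions oscillate: they are at most quadratic along one sequence of radii and almost exponential along another.

In this article, we show that the gap is also occupied by \emph{finitely presented} groups, and that the divergence can be prescribed at all radii. To our knowledge, no finitely presented group was previously known whose divergence is neither polynomially bounded nor at least exponential.

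\subsection*{Divergence of finitely presented groups} A finitely presented 1-ended group has at most exponential divergence, and this bound is attained if the group is non-trivially relatively hyperbolic \cite[Theorem~6.13 and Lemma~6.15]{Sis}. Gersten \cite{Ger} found a CAT(0)-group of quadratic divergence, and all polynomial degrees were realized by Macura \cite{Mac} and Behrstock-Dru\c tu \cite{BD}. Brady and Tran \cite{BT} obtained the functions $n^d\log n$ for integers $d\geqslant 2$ and $n^\alpha$ for a dense set of $\alpha\geqslant 2$.

The polynomial upper bounds in these examples have a common source: the groups are \emph{strongly thick}, i.e.\ they are assembled in finitely many stages from pieces of linear divergence that meet in unbounded sets \cite[Corollary~4.17]{BD}. A group of intermediate divergence must avoid both strong thickness and relative hyperbolicity. With infinitely many relators this can be arranged one scale at a time, see \cite[Section~7.1]{BDM} and \cite{GS}. The difficulty is to obtain the same effect from finitely many.

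\subsection*{Graphical small cancellation} Gromov's graphical small cancellation theory \cite{Gro,Oll,Gru} places prescribed graphs inside Cayley graphs, and Osajda \cite{Osa} proved that suitable labellings exist for sequences of graphs of logarithmic girth. We label the squares of an infinite 2-complex by his method and apply the theory to its vertex links. Higman's theorem \cite{Hig} then absorbs all of the infinitely many resulting relators into vertex groups. We never need to know the geometry of these vertex groups, because taking a direct product with $\Z$ makes their divergence linear.

\subsection{Statement of results}

We write $f\preceq g$ if $f(n)\leqslant Cg(Cn+C)+Cn+C$ for some $C$ and all $n$, and $f\asymp g$ if $f\preceq g\preceq f$. The following is our main result.

\begin{thm}\label{thm:main}
Let $\varphi:\N\to\N$ be a computable non-decreasing function with $\varphi(n)=O(n/\log n)$. Suppose there exist $\varepsilon>0$ and $C\geqslant1$ such that, for all $k,n\geqslant 1$,
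\begin{equation}\label{eqn:regular}
0<C^{-1}k^{\varepsilon}\varphi(n)\leqslant\varphi(kn)\leqslant Ck\,\varphi(n).
\end{equation}
Then there exists a finitely presented, 1-ended, acylindrically hyperbolic group $G$ with $\Div^G(n)\asymp e^{\varphi(n)}$.
\end{thm}

As there are only countably many finitely presented groups, the computability assumption cannot simply be dropped. The functions $n^\alpha$, for computable $\alpha\in(0,1)$, and $n/\log n$ are within a bounded factor of functions as in the theorem, and by \eqref{eqn:regular} such a factor does not change the class of $e^{\varphi}$. Hence:

\begin{cor}\label{cor:examples}
For every computable real number $\alpha\in(0,1)$, there exists a finitely presented group with divergence $e^{n^\alpha}$. There also exists one with divergence $e^{n/\log n}$.
\end{cor}

The results of \cite{Sis} and \cite{BD} quoted above yield:

\begin{cor}
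There exist infinitely many quasi-isometry classes of finitely presented, 1-ended, acylindrically hyperbolic groups that are neither non-trivially relatively hyperbolic nor strongly thick of any order.
\end{cor}

We outline the proof. Section~\ref{section:complex} produces an infinite square complex $Z$ whose vertex links are finite and become larger and larger, but whose fundamental group $P$ is finitely generated. In Section~\ref{section:group}, we embed $P$ into a finitely presented group $M$ generated by two groups $H_0$ and $H_1$ of linear divergence. The group $G$ is an amalgam $M*_PW$, where $W$ is chosen so that every word in the generators of $P$ has a cheap detour. The only obstacle to going around a ball in $G$ is then the passage from $H_0$ to $H_1$. A loop in $Z$ through vertices with links of diameter $r$ moves this passage a distance $r$ away from the identity, at a cost $e^t$ equal to the length of the loop in $P$. Iterating $n/r$ times gives a detour of length $e^{O(t+n/r)}$, and we are free to choose $r$ as a function of $t$. This is carried out in Section~\ref{section:upper}. In Section~\ref{section:lower}, we use disk diagrams to show that there are no essentially shorter detours.

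\section{Preliminaries}

We fix $\varphi$ as in Theorem~\ref{thm:main}. The letter $C$ and the notation $O(\cdot)$ refer to constants that depend only on $\varphi$ and on the choices made in the construction. The value of $C$ may change from line to line.

\subsection{Divergence}\label{subsection:divergence}
Let $a,b,c$ be points in the Cayley graph of a finitely generated group $G$, and let $\rho=d(c,\{a,b\})$. Given $0<\delta\leqslant\frac12$ and $\gamma\geqslant2$, consider the infimum of the lengths of paths from $a$ to $b$ that avoid the open ball of radius $\delta\rho-\gamma$ around $c$. The \emph{divergence} $\Div^G(n)$ is the supremum of these infima over all triples with $d(a,b)\leqslant n$. If $G$ is infinite and this function is finite, then $G$ is 1-ended. In that case, its $\asymp$-class is independent of $\delta$ and $\gamma$ and is a quasi-isometry invariant \cite[Corollary~3.12]{DMS}. In particular, it suffices to consider triples of vertices. A direct product of two infinite finitely generated groups has linear divergence.

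\subsection{Graphical small cancellation}
Let $\Gamma$ be an oriented graph whose edges are labelled by a finite set $S$ such that reduced paths have freely reduced labels. Suppose that $|p|<\frac16|\gamma|$ whenever $p$ is a subpath of a simple closed path $\gamma$ and the label of $p$ is also read on some other path in $\Gamma$. Then $\Gamma$ satisfies the graphical $C'(\frac16)$-condition. Let $G(\Gamma)$ be the group generated by $S$ whose relators are the labels of closed paths in $\Gamma$.

\begin{lem}\label{lem:graphical}
For $\Gamma$ as above, the following hold.
\begin{enumerate}[(i)]
\item Every label-preserving map from a component of $\Gamma$ to $\Cay(G(\Gamma),S)$ is an isometric embedding with convex image \cite[Lemma~2.15]{GS}.
\item The intersection of two such images is empty or connected \cite[Lemma~2.17]{GS}.
\item A non-empty reduced word that is trivial in $G(\Gamma)$ contains more than half of the label of a simple closed path in $\Gamma$ \cite{Oll,Gru}.
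\end{enumerate}
\end{lem}

\subsection{Embedding results}
The first lemma is a standard variant of Higman's theorem. Much sharper statements are due to Ol'shanskii \cite{Ols}.

\begin{lem}\label{lem:higman}
Let $B$ be a finitely generated recursively presented group, and let $b_1,b_2,\dots$ be a computable sequence of words in its generators. Then $B$ embeds into a finitely presented group in which $b_i$ has length $O(\log (i+1))$.
\end{lem}

\begin{proof}
Enumerate the free group $F(x_1,x_2)$ as $v_1,v_2,\dots$ in order of length, and put $w_i=v_ix_3v_i^{-1}$. In $B*F(x_1,x_2,x_3)$, both $(w_i)$ and $(b_iw_i)$ are free bases of the subgroups they generate. The HNN extension with relations $tw_it^{-1}=b_iw_i$ is finitely generated and recursively presented, and $b_i=tw_it^{-1}w_i^{-1}$ has logarithmic length in it. Embed this extension into a finitely presented group by \cite{Hig}.
\end{proof}

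\begin{lem}\label{lem:isolated}
Let $P$ be a finitely generated group with word length $|\cdot|_P$, and let $W_0$ be a quotient of $P*\Z*\Z*\Z$ by finitely many relators that satisfy the $C'(\frac16)$-condition over this free product. Then $P$ embeds into $W_0$. Moreover, let $1=w_0,w_1,\dots,w_\ell=p$ be a sequence in $W_0$ with $p\in P$. Suppose that, for each $i$, either $w_{i-1}^{-1}w_i$ generates one of the factors $\Z$, or $w_{i-1}P=w_iP\neq P$. Then $|p|_P=O(\ell)$.
\end{lem}

\begin{proof}
By \cite[Theorem~V.9.3]{LS}, the factors embed and the relative Dehn function is linear. Closing the sequence by an edge labelled by $p^{-1}$ gives a cycle in the relative Cayley graph in which this edge is an isolated $P$-component. By \cite[Lemma~2.27]{Osi}, the word length of such a component is bounded by a constant times the relative area of the cycle.
\end{proof}

\subsection{Choice of scales}
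For $s\geqslant2$, put $t_s=2^s\lceil\log_2s\rceil$, so that $t_s<t_{s+1}\leqslant4t_s$. Put $r_1=1$, and let $r_s$ be the least power of 2 with $r_s\geqslant r_{s-1}$ and $\varphi(t_sr_s)\geqslant t_s$. This sequence is computable, and
\begin{equation}\label{eqn:scales}
t_s\leqslant\varphi(t_sr_s)\leqslant Ct_s,\qquad r_{s+1}\leqslant Cr_s,\qquad s\leqslant Cr_s.
\end{equation}
Indeed, if $r_s>r_{s-1}$, then $\varphi(t_sr_s/2)<t_s$, whence $\varphi(t_sr_s)=O(t_s)$. The upper bound in \eqref{eqn:regular} extends this estimate to each interval on which $r_s$ is constant. The second claim follows from the lower bound in \eqref{eqn:regular}, and the third from $\varphi(n)=O(n/\log n)$.

\section{The square complex}\label{section:complex}

In this section, we construct the complex $Z$ and color its squares.

\subsection{Construction of the complex}
Let $F\leqslant\SL_2(\Z)$ be the free group with basis $x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $Q_s$ be the image of $F$ in $\SL_2(\Z/2^s\Z)\times\Z/r_s\Z$, where the second coordinate is the exponent sum of $x$. This is a finite 2-group. By \eqref{eqn:scales}, the kernels of the projections $Q_{s+1}\to Q_s$ have order at most some constant $\kappa$. In particular, $|Q_s|\leqslant C^s$.

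Elements $x^py^q$ with $p,q>0$ are freely independent provided that no two of them have the same $p$ or the same $q$. Thus, we can choose freely independent elements
$$a_i,\ b_{ik},\ c_{ik}\in F\qquad(1\leqslant i\leqslant2,\ 1\leqslant k\leqslant\kappa)$$
such that $a_1=xy$, $a_2=x^2y^3$, and the two elements $b_{i1}^{-1}c_{i1}$ generate $F$ modulo squares. The elements $a_1,a_2$ generate $F/[F,F]$. Since $Q_s$ is a 2-group, it is generated by the two $a_i$, and also by the two $b_{i1}^{-1}c_{i1}$.

\begin{lem}\label{lem:short}
In $Q_s$, the elements $x$ and $y$ are words of length $O(s)$ in $a_1,a_2$.
\end{lem}

\begin{proof}
Each of $x,y$ is a fixed word in $a_1,a_2$ times an element of $[F,F]$. In a nilpotent group generated by $a_1,a_2$, every element of the derived subgroup has the form $[g_1,a_1][g_2,a_2]$, by induction on the nilpotency class. In $Q_s$, this expression only depends on the images of $g_1,g_2$ in $\SL_2(\Z/2^s\Z)$. By \cite[Theorem~1]{BV}, the Cayley graphs of the congruence quotients of a finitely generated Zariski dense subgroup of $\SL_2(\Z)$ are expanders and, hence, have logarithmic diameter. Applying this to $\langle a_1,a_2\rangle$, we may take $g_1,g_2$ of length $O(s)$.
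\end{proof}

Let $s_0$ be a large integer, to be fixed below, and let $j_0=2^{s_0}$. For $j\geqslant j_0$, put $s(j)=\lfloor\log_2j\rfloor$, and put $s(j_0-1)=s_0$. For $j>j_0$, denote the projection $Q_{s(j)}\to Q_{s(j-1)}$ by $\gamma\mapsto\overline\gamma$, and number the elements of each of its fibers, starting from 1.

\begin{defi}
The square complex $Z$ has the following cells.
\begin{itemize}
\item For each $j\geqslant j_0$, a vertex $u_j$.
\item For each $j\geqslant j_0$ and $\gamma\in Q_{s(j)}$, an edge $(j,\gamma)$ joining $u_j$ and $u_{j+1}$.
\item For each $j>j_0$, $\gamma\in Q_{s(j)}$ and $i\in\{1,2\}$, a square $(j,\gamma,i)$. If $\gamma$ has number $k$ in its fiber, then the edges of this square, in \emph{positions} $0,1,2,3$, are
$$(j,\gamma),\quad(j,\gamma a_i),\quad(j-1,\overline\gamma b_{ik}),\quad(j-1,\overline\gamma c_{ik}).$$
\end{itemize}
Each of these cells has \emph{level} $j$ and \emph{scale} $s(j)$.
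\end{defi}

For $\nu\in\Z/4\Z$, \emph{corner $\nu$} of a square leads from position $\nu$ to position $\nu+1$. The four corners of a square of level $j$ lie at $u_{j+1},u_j,u_{j-1},u_j$, in this order. Let $\Gamma_j$ be the link of $u_j$. Its vertices are the edges of levels $j-1$ and $j$, and its edges are the corners at $u_j$. It is connected: the squares of level $j+1$ connect all edges of level $j$, because the $b_{i1}^{-1}c_{i1}$ generate $Q_{s(j)}$, and every edge of level $j-1$ forms a corner with an edge of level $j$.

Every edge at $u_j$ has a \emph{coordinate} in $Q_{s(j-1)}$, namely the image of its second entry. The coordinates of the two edges of a corner differ by a word of bounded length in $x,y$.

The next lemma is a quantitative version of the argument with connected descending links from \cite{BB}. Let $P=\pi_1(Z,u_{j_0})$.

\begin{lem}\label{lem:push}
The group $P$ is generated by the loops in the finite graph formed by the edges of level $j_0$. A loop at $u_{j_0}$ consisting of $m$ edges of scale at most $s$ represents an element $p$ with $|p|_P\leqslant m\,e^{O(t_s)}$.
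\end{lem}

\begin{proof}
The \emph{twist} of a turn of the loop at $u_j$ is the distance between the coordinates of its two edges in $\Cay(Q_{s(j-1)},\{x,y\})$. The \emph{complexity} of the loop is its length plus the sum of all twists. Initially, it is at most $mC^s$.

Suppose the highest level of an edge in the loop is $j>j_0$. The edges of level $j$ come in pairs that form turns at $u_{j+1}$. A turn with twist 0 is a backtrack, and deleting it does not increase the complexity. By Lemma~\ref{lem:short}, a turn with twist $w>0$ is spanned by a fan of $O(sw)$ squares of level $j$. Homotope the loop across this fan. The two edges are replaced by $O(sw)$ edges of level $j-1$, the new turns have bounded twists, and the twists of the two neighboring turns change by a bounded amount. Thus, we remove all edges of level $j$ while multiplying the complexity by at most $Cs$. There are fewer than $2^{s+1}$ levels to remove, and $(Cs)^{2^{s+1}}=e^{O(t_s)}$.
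\end{proof}

Let $I$ be the incidence graph of $Z$. Its vertices are the edges and the squares of $Z$, and each square is joined to the edges in its four positions. The degrees of $I$ are bounded. The following is Margulis' girth estimate \cite{Mar}.

\begin{lem}\label{lem:girth}
There exists a rational $\lambda\in(0,1)$, independent of $s_0$, such that every non-trivial reduced closed path in $I$ that meets a square of scale $s$ passes through squares at least $\lambda s$ times.
\end{lem}

\begin{proof}
Let $\Theta$ be the graph with three vertices $o,o_1,o_2$ in which $o_i$ is joined to $o$ by edges labelled by $1$, by $a_i$, and by all $b_{ik}$ and $c_{ik}$. Sending the edges of $Z$ to $o$ and the square $(j,\gamma,i)$ to $o_i$ defines a map $I\to\Theta$. It is an immersion because $\overline\gamma$ and $k$ determine $\gamma$. By free independence, the labels define an injection $\pi_1\Theta\to F$.

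Consider a path as in the statement that passes through squares $m\leqslant s$ times. All of its cells have scale at least $s-1$. Hence, it yields a non-trivial element of $F$ of length $O(m)$ that is congruent to the identity modulo $2^{s-1}$. The entries of this matrix are at most $e^{O(m)}$ in absolute value, whence $s=O(m)$.
\end{proof}

Put $m_s=\lceil\lambda s/6\rceil$. We fix $s_0$ with $\lambda(s_0-1)\geqslant20$. Then $m_s<\lambda(s-1)$ for $s\geqslant s_0$, and $\Gamma_j$ has girth at least $\lambda(s(j)-1)\geqslant20$. In particular, $Z$ is non-positively curved.

\subsection{The coloring}
A \emph{gallery} of length $m$ is a reduced path $e_0,q_1,e_1,\dots,q_m,e_m$ in $I$, where the $q_i$ are squares. Its \emph{scale} is that of $q_1$. Given a coloring of the squares, the \emph{label} of the gallery lists, for each $i$, the color of $q_i$ and the positions of $e_{i-1}$ and $e_i$ in $q_i$. We adapt Osajda's two-step construction \cite{Osa}. For the first step, we use the counting argument applied to this problem by Esperet and Giocanti \cite{EG}.

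\begin{lem}\label{lem:coloring}
There exists a computable coloring of the squares of $Z$ by finitely many colors such that distinct squares with a common edge have distinct colors, and such that a gallery of scale $s$ and length at least $m_s$ is the only gallery with its label.
\end{lem}

\begin{proof}
For $s\geqslant s_0$, let $\mathcal Q_s$ be the set of squares of scale $s-1$, $s$ or $s+1$. It has at most $C^s$ elements, and it contains every gallery of scale $s$ and length $m_s$. By Lemma~\ref{lem:girth}, a gallery of length at most $m_s$ in $\mathcal Q_s$ has pairwise distinct squares. For a large constant $k$, we inductively find maps $\chi_s,\chi_s':\mathcal Q_s\to\{1,\dots,k\}$ such that:
\begin{enumerate}[(a)]
\item For $s_0\leqslant s'<s$, no word that $\chi_{s'}$ assigns to a gallery of length $m_{s'}$ in $\mathcal Q_{s'}$ is assigned by $\chi_s$ to a gallery in $\mathcal Q_s$.
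\item If two galleries of length $m_s$ in $\mathcal Q_s$ have squares $q_i\neq q_i'$ for every $i$, then $\chi_s'$ assigns distinct words to them.
\end{enumerate}
There is a constant $\Delta$, independent of $s$ and $k$, such that $\mathcal Q_s$ contains at most $\Delta^{m_s}$ galleries of length $m_s$, condition (a) forbids at most $\Delta^m$ words of each length $m$, and every square lies in at most $\Delta^m$ galleries of length $m$. Take $k>\max\{4\Delta^2,\Delta^6\}$.

For $U\subseteq\mathcal Q_s$, let $n(U)$ be the number of colorings of $U$ without forbidden words. We show by induction on $|U|$ that $n(U)\geqslant\frac k2n(U\setminus\{q\})$ for $q\in U$. A bad extension to $q$ of a good coloring of $U\setminus\{q\}$ is determined by a gallery through $q$, a forbidden word, and a good coloring of the squares outside this gallery. By induction, the number of bad extensions is at most
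$$\sum_{m\geqslant1}\Delta^{2m}(k/2)^{1-m}\,n(U\setminus\{q\})\leqslant\tfrac k2\,n(U\setminus\{q\}).$$
This proves the inequality, so $\chi_s$ exists.

Given two galleries as in (b), each pair $\{q_i,q_i'\}$ meets at most two of the others, so at least $m_s/3$ of these pairs are pairwise disjoint. Hence, a uniformly random $\chi_s'$ violates (b) with probability at most $\Delta^{2m_s}k^{-m_s/3}<1$. Both maps can be found by exhaustive search.

Choose greedily a finite coloring in which squares with a common edge are distinguished. The final color of a square consists of this color, its scale modulo 3, and the values of the at most three pairs $(\chi_s,\chi_s')$ defined on it, indexed by $s$ modulo 3.

Consider distinct galleries with the same label and with scales $s'\leqslant s$. Then $s'\equiv s$ modulo 3. Their $i$-th squares differ for every $i$, since the label and any one square determine a gallery. If their length were at least $m_{s'}$, their initial parts would contradict (a) if $s'<s$ and (b) if $s'=s$.
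\end{proof}

For an edge $e$ at $u_j$, let the \emph{height} $h_j(e)$ be the distance from 0 of the image of its coordinate in the cycle $\Z/r_{s(j-1)}\Z$. Heights change by a bounded amount along each corner. We refine the coloring so that the color of a square also records the parity of its level and the changes of height along its four corners. Let $T$ be the resulting finite set of colors.

\section{The group}\label{section:group}

We first construct the group $M$ and a square complex on which it acts. We then embed $P$ into $M$ and define $G$.

\subsection{The vertex groups}
Label corner $\nu$ of each square of color $\tau$ by $(\tau,\nu)$. This is a labelling of $\Gamma=\bigsqcup_j\Gamma_j$ by $S=T\times\Z/4\Z$ in which reduced paths have reduced labels. A reduced path in $\Gamma$ is a gallery, and its label determines the label of this gallery. Suppose that a subpath of a simple closed path $\gamma$ has scale $s$ and that its label is read on another path. By Lemmas~\ref{lem:coloring} and~\ref{lem:girth}, its length is at most $m_s-1<\lambda s/6\leqslant|\gamma|/6$. Thus, Lemma~\ref{lem:graphical} applies to $\Gamma$. In particular, the Cayley graph of $B=G(\Gamma)$ has girth greater than 10.

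Let $\beta_j:\Gamma_j\to\Cay(B,S)$ be the label-preserving map that sends the vertex $(j,1)$ to $1$. The group $B$ is infinite and recursively presented. List the elements $\beta_j(e)$ in order of increasing $j$. The index of $\beta_j(e)$ in this list is at most $C^{s(j)}$. By Lemma~\ref{lem:higman}, $B$ embeds into a finitely presented group $\widehat B$ in which $\beta_j(e)$ has length $O(s(j))$.

Let $H=\widehat B\times\Z$, with the product generating set, and let $\hgt:H\to\Z$ be the projection. For an edge $e$ at $u_j$, put $\iota_j(e)=(\beta_j(e),h_j(e))\in H$. By \eqref{eqn:scales},
\begin{equation}\label{eqn:diameter}
|\iota_j(e)|_H=O(r_{s(j)}).
\end{equation}
Let $\sigma_{\tau,\nu}\in H$ consist of the letter $(\tau,\nu)$ and the change of height that $\tau$ prescribes along corner $\nu$. If a corner at $u_j$ with label $(\tau,\nu)$ leads from $e$ to $e'$, then $\iota_j(e')=\iota_j(e)\sigma_{\tau,\nu}$.

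Take two copies $H_0,H_1$ of $H$. We regard $\iota_j(e)$, and the elements $\sigma_{\tau,\nu}$ that belong to corners at $u_j$, as elements of $H_{j\bmod 2}$. This is unambiguous because colors record parities. Define the finitely presented group
$$M=\langle H_0,H_1\mid\sigma_{\tau,0}\,\sigma_{\tau,1}\,\sigma_{\tau,2}\,\sigma_{\tau,3}=1\ (\tau\in T)\rangle.$$
Let $d_M$ be its word metric with respect to the generators of $H_0$ and $H_1$.

\subsection{The action of $M$}
The group $M$ is the fundamental group of a complex of groups with two vertex groups $H_0,H_1$, one edge, and one square for each color, where the edge and the squares carry trivial groups. In the local development, the link of the vertex $H_i$ is the (disconnected) Cayley graph of $H_i$ with respect to those $\sigma_{\tau,\nu}$ that lie in $H_i$. Each of its components immerses into $\Cay(B,S)$, so it has girth greater than 10. Non-positively curved complexes of groups are developable \cite[Theorem~III.$\mathcal C$.4.17]{BH}. Therefore, the $H_i$ embed into $M$, and $M$ acts on a CAT(0) square complex $X$ with these links.

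The vertices of $X$ are the left cosets of $H_0$ and $H_1$. \emph{The edges of $X$ are the elements of $M$}, where $g$ joins $gH_0$ and $gH_1$. The colors of the squares and the positions of their edges are $M$-invariant. If we metrize the squares as regular hyperbolic squares with angles $\pi/4$, then $X$ is CAT($-1$), so it satisfies a linear isoperimetric inequality. If edges $g,g'$ meet at a coset of $H_i$, we call $|g^{-1}g'|_{H_i}$ their \emph{angle} at this vertex.

The next lemma is a form of Osin's estimate for isolated components \cite{Osi}. We give a direct proof.

\begin{lem}\label{lem:angles}
There exists $\omega>0$ with the following property. If $g_0,\dots,g_m$ is an edge-path in $X$ all of whose angles are at least $\omega$, then the sum of these angles is at most $\omega\,d_M(g_0,g_m)$. In particular, $H_0$ and $H_1$ are undistorted in $M$.
\end{lem}

\begin{proof}
Consider a cyclic sequence of edges $f_0,\dots,f_N=f_0$ and vertices $v_1,\dots,v_N$ such that $v_i$ lies on $f_{i-1}$ and $f_i$. The edges $f_i$ with $v_i\neq v_{i+1}$ form a closed path. Modulo 2, this path bounds a set $\Sigma$ of $O(N)$ squares. For a vertex $v$, form a graph on the set of edges at $v$ by taking the corners of $\Sigma$ at $v$ and one \emph{step} from $f_{i-1}$ to $f_i$ for each $i$ with $v_i=v$. All degrees in this graph are even, so every step lies on a cycle. Corners have bounded angles. Consequently, there exists $C_0$ with the following property: if certain distinguished steps lie at pairwise distinct vertices and all other steps have angle at most 1, then the distinguished angles sum to at most $C_0N$.

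Put $\omega=3C_0$. The given path turns at pairwise distinct vertices, since a shortest repetition would give $(N-1)\omega\leqslant C_0N$ for some $N\geqslant2$. Close the path by a geodesic word from $g_m$ to $g_0$. The sum $\Omega$ of its angles satisfies $\Omega\leqslant C_0(m+d_M(g_0,g_m))$ and $C_0m\leqslant\Omega/3$, and the claim follows.
\end{proof}

\subsection{Sheets}
Assign to an edge $e$ of $Z$, traversed from $u_j$ to $u_{j'}$, the element $\iota_j(e)\iota_{j'}(e)^{-1}\in M$. The product around a square is conjugate to a relator of $M$. Thus, multiplying along paths from a base vertex over $u_{j_0}$ associates an element $\theta(u)\in M$ with every vertex $u$ of the universal cover $\widetilde Z$, and it defines a homomorphism $P\to M$. If $u$ lies over $u_j$, send $u$ to $\theta(u)H_{j\bmod2}$, and send the lift of an edge $e$ at $u$ to $\theta(u)\iota_j(e)$. This defines a $P$-equivariant map $\widetilde Z\to X$ that preserves colors and positions. On links, it is a translate of $\iota_j$.

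\begin{lem}\label{lem:links}
The map $\iota_j$ embeds $\Gamma_j$ into the link of the vertex $H_{j\bmod 2}$. Its image contains every reduced path of length at most 4 whose endpoints it contains. Within a link of $X$, the intersection of translates of two such images is empty or connected.
\end{lem}

\begin{proof}
Forgetting heights turns $\iota_j$ into $\beta_j$, and a path in a link of $X$ is determined by its initial vertex and its label. A reduced path of length at most 4 in $\Cay(B,S)$ is a geodesic. Hence, the first two claims follow from Lemma~\ref{lem:graphical}(i). Given two vertices in the intersection of two translates, Lemma~\ref{lem:graphical}(ii) joins their projections by a path in the projections of both translates. Its lifts to the two translates have the same initial vertex and the same label, so they coincide.
\end{proof}

In particular, $\widetilde Z\to X$ is a local isometry. By \cite[Proposition~II.4.14]{BH}, it is an embedding onto a convex subcomplex $Y$. We identify $P$ with its image in $M$. As edges of $X$, the elements of $P$ are exactly the lifts in $Y$ of the edge $e_*=(j_0,1)$.

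We call the translates $gY$ \emph{sheets}, and we index them by the cosets $gP$. Each sheet has a covering map to $Z$, so its cells have levels and scales. These depend on the sheet. By \eqref{eqn:diameter}, two edges of a sheet that meet at a vertex of scale at most $s$ have angle $O(r_s)$.

\begin{lem}\label{lem:overlap}
Suppose two distinct sheets contain an edge $g$ that has scale at most $s$ in one of them. Then $d_M(g,g')=O(s)$ for every edge $g'$ they have in common.
\end{lem}

\begin{proof}
The intersection of the sheets is convex, and its links are connected by Lemma~\ref{lem:links}. Hence, if $g'\neq g$, the intersection contains a gallery from $g$ to $g'$. The two projections of this gallery to $Z$ have the same label. They are distinct, for if $g$ had the same projection in both sheets, then the corresponding cosets of $P$ would be equal. By Lemma~\ref{lem:coloring}, the gallery has length less than $m_{s+1}$. Finally, the edges of a square are at bounded $d_M$-distance from each other.
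\end{proof}

\subsection{The amalgam}
Let $p_1,\dots,p_l$ be non-trivial generators of $P$. Define
$$W_0=\Big\langle P,\xi_0,\xi_1,\eta\ \Big|\ p_i=\prod_{k=1}^{100}[\xi_0^{100i+k},\xi_1^{100i+k}]\ \ (1\leqslant i\leqslant l)\Big\rangle.$$
These relators satisfy the $C'(\frac16)$-condition over $P*\Z*\Z*\Z$, so Lemma~\ref{lem:isolated} applies. Let $W$ be the HNN extension of $W_0$ with two stable letters $\zeta_0,\zeta_1$, where $\zeta_i$ commutes with $\xi_i$ and $\eta$.

\medskip
\noindent{\bf Definition of the group $G$.} We let $G=M*_PW$.
\medskip

The group $G$ is obtained from $M$ by adding 5 generators and $l+4$ relations, so it is finitely presented. We denote by $d$ and $|\cdot|$ the resulting word metric and word length.

Let $A_i=\langle\xi_i,\eta,\zeta_i\rangle$. Killing $M$, $\xi_{1-i}$ and $\zeta_{1-i}$ defines a homomorphism from $G$ onto $F(\xi_i,\eta)\times\langle\zeta_i\rangle$. Hence, $A_i$ is isomorphic to this product and is an isometrically embedded retract of $G$.

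\begin{lem}\label{lem:excursion}
Suppose a path of length $\ell\geqslant2$ in the Cayley graph of $G$ has endpoints $g,g'\in M$ and no other vertex in $M$. Then $g^{-1}g'\in P$ and $|g^{-1}g'|_P=O(\ell)$. In particular, $M$ is undistorted in $G$.
\end{lem}

\begin{proof}
We may assume $g=1$. The first and last edges are labelled by generators of $W$, and $g'\in P$ by the normal form theorem for amalgams. List the vertices of the path that lie in $W$. By the same theorem, consecutive terms differ by one of the five generators or lie in a common left coset of $P$. In the second case, the coset is not $P$, since no interior vertex lies in $M$.

Now retain only the terms in $W_0$. By Britton's lemma, two terms between which something was omitted differ by an element of $\langle\xi_i,\eta\rangle$ for some $i$. The retraction onto $A_i$ kills $P$, so the length of this element as a word in $\xi_i,\eta$ is at most the number of steps it replaces. After inserting these words, we have a sequence of at most $\ell$ steps as in Lemma~\ref{lem:isolated}.
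\end{proof}

\begin{prop}\label{prop:ah}
The group $G$ is acylindrically hyperbolic.
\end{prop}

\begin{proof}
Let $g$ be an edge of $Y$ that is not in $P$. The distinct sheets $Y$ and $gY$ both contain $g$. By Lemma~\ref{lem:overlap}, they share only finitely many edges. The group $P\cap gPg^{-1}$ acts freely on these, so it is finite. An amalgam over a proper subgroup of both factors that has finite intersection with one of its conjugates is virtually cyclic or acylindrically hyperbolic \cite[Corollary~2.2]{MO}. Since $G$ contains $A_0$, it is not virtually cyclic.
\end{proof}

\section{The upper bound}\label{section:upper}

In this section, we show that $\Div^G\preceq e^\varphi$. The subgroups $H_0,H_1,A_0,A_1$ generate $G$, are undistorted, and have linear divergence. As for the networks of \cite{BD}, the task is to pass from one to another far away from a given ball.

\begin{defi}
A \emph{chain} from $K_0$ to $K_m$ is a sequence $K_0,\dots,K_m$ of left cosets of these four subgroups together with \emph{joints} $g_i\in K_{i-1}\cap K_i$. Its \emph{size} is $m+\max_i|g_i|$. It is an \emph{$R$-chain} if $|g_i|\geqslant R$ for all $i$.
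\end{defi}

For example, an edge-path in $X$ is a chain whose joints are its edges.

\begin{lem}\label{lem:chainP}
For $g\in G$, $p\in P$ and $R\in\N$, there exists an $R$-chain from $gA_0$ to $gpA_0$ of size $O(R+|g|+|p|_P)$.
\end{lem}

\begin{proof}
Writing $p$ as a word of length $O(|p|_P)$ in $\xi_0,\xi_1$ gives a chain of cosets of $A_0$ and $A_1$. Since $\eta\in A_0\cap A_1$ and $|\eta^k|=k$, we may replace each joint $g'$ by $g'\eta^{R+|g'|}$.
\end{proof}

\begin{lem}\label{lem:chainH}
There exists an $R$-chain from $H_0$ to $H_1$ of size $e^{O(\varphi(R))}$.
\end{lem}

\begin{proof}
We may assume that $R$ is large. Let $s$ be minimal with $t_sr_s\geqslant R$. By \eqref{eqn:scales}, we have $t_s\leqslant4t_{s-1}\leqslant4\varphi(R)$. Put $j=2^s+1$ and $r=r_s/4$, so that $r\geqslant\omega$. An edge of $Z$ of level $j$ has the same height at both of its endpoints, and all heights $0,1,\dots,2r$ occur.

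We say that an edge $g$ of $X$ has \emph{rank} $w$ if it comes with an edge-path $1=g_0,\dots,g_m=g$ for which each of the numbers $|\hgt(g_{i-1}^{-1}g_i)|$ is at least $r$ and their sum is at least $wr$. By Lemmas~\ref{lem:angles} and~\ref{lem:excursion}, such an edge satisfies $|g|\geqslant wr/C$. Along a path of at most $j+1$ edges of scale at most $s$ in a sheet, the word length changes by $O(jr_s)$. Since $j\leqslant t_s$, we can choose an integer $N=O(t_s)$ such that every such path whose first edge has rank at least $N$ consists of edges of word length at least $R$.

\medskip
\noindent{\bf Replacing one joint.} Let $g$ have rank $w<N$, with path $g_0,\dots,g_m$. Since $M$ is transitive on edges, there exists a sheet in which $g$ has level $j$ and height $r$. From each endpoint of $g$, follow a path $f_1,\dots,f_N$ of edges of level $j$ in this sheet whose heights alternate between 0 and $2r$. At the endpoint where $g_{m-1}$ meets $g$ (if $m>0$), choose the height of $f_1$ such that $\hgt(g^{-1}f_1)$ has the same sign as $\hgt(g_{m-1}^{-1}g)$. Then $f_k$ has rank $w+k$: use the path $g_0,\dots,g_{m-1},f_1,\dots,f_k$ at this endpoint, and $g_0,\dots,g_m,f_1,\dots,f_k$ otherwise.

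Continue both paths down through the levels of the sheet by at most $j$ edges, ending with lifts $p$ and $p'$ of $e_*$. All of these additional edges have word length at least $R$ by the choice of $N$. By Lemma~\ref{lem:push}, we have $|p^{-1}p'|_P\leqslant e^{O(t_s)}$.

We obtain a new chain between the endpoints of $g$. It follows the first path to $pH_0$, passes to $pA_0$ through the joint $p$, reaches $p'A_0$ by Lemma~\ref{lem:chainP}, passes to $p'H_0$, and returns along the second path. It has two joints of each of the ranks $w+1,\dots,w+N$, and all other joints have word length at least $R$.

\medskip
\noindent{\bf Iteration.} Start with the chain $H_0,H_1$, whose joint $1$ has rank 0, and keep replacing joints of rank less than $N$. The number of replacements at a rank $w>0$ is at most twice the total number at smaller ranks. Hence, the process ends with an $R$-chain after at most $3^N$ replacements. All edges of $X$ that occur have word length $O(N^2r_s)$, and $R\leqslant e^{O(t_s)}$. Thus, each replacement inserts a chain of size $e^{O(t_s)}$, and the final size is $e^{O(t_s)}$ as well.
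\end{proof}

\begin{prop}\label{prop:upper}
The group $G$ is 1-ended, and $\Div^G(n)\preceq e^{\varphi(n)}$.
\end{prop}

\begin{proof}
We first show that any two of $H_0,H_1,A_0,A_1$ are connected by an $R$-chain of size $e^{O(\varphi(R))}$. For $A_0$ and $A_1$, use the joint $\eta^R$. By Lemma~\ref{lem:chainH}, it remains to consider $H_0$ and $A_0$. The group $P$ is non-trivial and acts freely on the CAT(0) square complex $Y$, so it contains a hyperbolic isometry of $X$. A power $p$ of this element satisfies $|p|\geqslant R$ and $|p|_P=O(R)$. A word of length $O(R)$ for $p$ in the generators of $M$ gives a chain from $H_0$ to $pH_0$. Replace each joint $g$ between distinct cosets by the translate by $g$ of an $(R+|g|)$-chain from Lemma~\ref{lem:chainH}. Then pass to $pA_0$, and return to $A_0$ by Lemma~\ref{lem:chainP}.

Now let $a,b,c\in G$ with $d(a,b)\leqslant n$, and let $\rho=d(c,\{a,b\})$. If $\rho>n$, then a geodesic from $a$ to $b$ avoids the ball of radius $\rho/2$ around $c$. Otherwise, such a geodesic lies within distance $2n$ of $c$, and it defines a chain from a coset containing $a$ to a coset containing $b$. Replace each joint $g$ by the translate by $g$ of a $3n$-chain. We obtain a sequence of at most $e^{O(\varphi(n))}$ points from $a$ to $b$, all at distance at least $\rho$ from $c$, such that consecutive points lie in a common coset and have distance at most $e^{O(\varphi(n))}$.

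Two consecutive points can be joined within their coset $K$ by a path whose length is linear in their distance and that avoids the ball of radius $\delta\rho-\gamma$ around $c$, for suitable constants $\delta,\gamma$. Indeed, suppose $K$ contains a point $c'$ of this ball. As $K$ is undistorted, its intersection with the ball lies within intrinsic distance $O(\delta\rho)$ of $c'$, while the two points have distance at least $\rho/2$ from $c'$. For small $\delta$ and large $\gamma$, the linear divergence of $K$ provides the path.

Hence, the divergence is at most $e^{O(\varphi(n))}$, and \eqref{eqn:regular} completes the proof.
\end{proof}

\section{The lower bound}\label{section:lower}

Let $z_i$ generate the direct factor $\Z$ of $H_i$. In this section, we show that every short path from $z_0^n$ to $z_1^n$ comes close to the identity.

\begin{prop}\label{prop:lower}
Consider a path of length $\ell\geqslant2$ in the Cayley graph of $G$ from an element of $H_0$ to an element of $H_1$. Then there exists $s$ with $t_s=O(\log\ell)$ such that the path has a vertex $g$ with $|g|=O(t_sr_s)$.
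\end{prop}

We fix such a path. Its vertices in $M$, listed in order, are edges $g_0,\dots,g_k$ of $X$, which we call \emph{marked}. We will find a marked edge close to the edge $1$.

\subsection{The diagram}
An \emph{arc} is a non-trivial edge-path in a specified sheet, each of whose two endpoints lies on a marked edge of that sheet.

We construct a concatenation of arcs from the vertex $H_0$ to the vertex $H_1$. Suppose we have reached an endpoint of $g_i$. If $g_i$ and $g_{i+1}$ differ by a generator of $M$, then they share a vertex, and we traverse $g_i$ if necessary. Otherwise, $g_i^{-1}g_{i+1}\in P$ by Lemma~\ref{lem:excursion}, and we reach $g_{i+1}$ along $O(1+|g_i^{-1}g_{i+1}|_P)$ edges of level $j_0$ in $g_iY$. In both cases, the specified sheet is $g_iY$. At the end, we traverse $g_k$ in $g_kY$ if necessary. All edges of these arcs have level $j_0$, and their total number is $O(\ell)$ by Lemma~\ref{lem:excursion}.

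Preceded by the edge $1$, the arcs form a closed path in $X$. Let $D_0\to X$ be a disk diagram of minimal area for this path, possibly singular. It has $O(\ell)$ cells. By minimality, consecutive square corners at a vertex of $D_0$ map to a reduced path in a link of $X$.

The outer region of the diagram also has corners. We call such an \emph{outer corner} \emph{smooth} if it lies between two consecutive edges of one arc, and a \emph{break} otherwise. We apply the following moves for as long as possible.

\begin{enumerate}[(A)]
\item Suppose a vertex $v$ has exactly one outer corner, that this corner is smooth, and that $v$ has between 1 and 4 square corners. By Lemma~\ref{lem:links}, these squares map into the sheet of the arc through $v$. Delete one edge of the arc at $v$ together with the adjacent square, and reroute the arc along the other three sides. We say that the square is \emph{absorbed} into the sheet and \emph{charged} to $v$.
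\item Suppose the boundary path, read starting with the edge $1$, contains a subpath $f\beta f^{-1}$, where $f$ is an edge of the diagram whose two traversals belong to arcs in the same sheet, possibly to the same arc. Delete $f$ and the subdiagram bounded by $\beta$, retaining the initial vertex of $f$. Join the part of the first arc before $f$ and the part of the second arc after $f^{-1}$ to one arc, and discard it if it is trivial.
\end{enumerate}

Each move decreases the number of edges and produces a subdiagram whose boundary path consists of the edge $1$ followed by arcs. Let $D$ be the final diagram. The main point is that the arcs cannot climb very high in this process.

\begin{lem}\label{lem:levels}
If a vertex of an arc of $D$ has scale $s$ in the sheet of this arc, then $t_s=O(\log\ell)$.
\end{lem}

\begin{proof}
Consider a vertex $v$ that has not been deleted. Two outer corners at $v$ can only be merged by move (B). The result is a break unless both corners are smooth, in which case they belong to the same sheet. It follows that, when a square is charged to $v$, this vertex has never had a break, and all arcs that have passed through it so far belong to one sheet. We define the level of a charged vertex by means of this sheet. Let $N_j$ be the number of charged vertices of level at least $j$.

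Let $j\geqslant j_0+2$, and let $v$ be a charged vertex of level at least $j$. It does not lie on any of the initial arcs, so it is an interior vertex of $D_0$. When it is first charged, all but at most 4 of its squares have been absorbed into its sheet, and the remaining ones map into this sheet as well. Hence, its corners in $D_0$ form a reduced closed path in a link of $Z$, and there are at least $\lambda(s(j)-1)$ of them.

Each absorbed square at $v$ was charged to one of its own vertices, which belongs to the same sheet and has level at least $j-2$. A vertex is charged with at most 4 squares, which have 16 corners in total. Therefore,
$$16\,N_{j-2}\geqslant\big(\lambda(s(j)-1)-4\big)N_j.$$
If $N_J\geqslant1$ and $J$ is large, iterating this inequality from $J$ down to $J/2$ shows that $D_0$ has at least $(C^{-1}\log J)^{\lfloor J/4\rfloor}$ vertices. Thus, $J\log\log J=O(\log\ell)$. Every vertex of an arc of $D$ comes from an initial arc or from an absorbed square, and the claim follows.
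\end{proof}

\subsection{Branching}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:levels}, we can choose $s$ such that all arcs of $D$ have scale at most $s$ and $C^{-1}\log\ell\leqslant t_s\leqslant C\log\ell$. We measure distances between edges of $D$ by applying $d_M$ to their images. By \eqref{eqn:scales}, \eqref{eqn:diameter} and Lemma~\ref{lem:overlap}, there exists $\mu=O(r_s)$ that bounds the distance
\begin{itemize}
\item between the two edges of a square corner or of a smooth corner,
\item from the first or last edge of an arc to some marked edge, and
\item between any two edges common to two arcs in distinct sheets.
\end{itemize}

Give weight 1 to square corners, weight 2 to smooth corners, and weight $\infty$ to breaks. A vertex of $D$ without outer corners has total weight greater than 10. If a vertex has just one outer corner and this corner is smooth, then it has at least 5 square corners, since neither move applies. Hence, every vertex has total weight at least 7, unless its cyclic sequence of weights is one of
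\begin{equation}\label{eqn:small}
(2,2),\quad(2,2,1),\quad(2,2,1,1),\quad(2,2,2),\quad(2,1,2,1).
\end{equation}

Call an edge-path in $D$ \emph{straight} if, at each turn, the weights on both sides sum to at least 2. Attach a strip $\alpha\times[0,1]$ of squares to $D$ along each arc $\alpha$. The resulting square complex is simply connected, and each of its links is a union of paths or a cycle of length at least 4. Hence, it is CAT(0), and straight paths are geodesics in it. In particular, straight paths are embedded, and distinct straight paths with the same initial vertex have distinct terminal vertices.

We consider straight paths that begin with the first edge of the boundary path, which maps to the edge $1$.

\medskip
\noindent{\bf Claim.} Let $e$ be the last edge of such a path. Then there is a marked edge within distance $8\mu$ of $e$, or the path has two straight extensions, neither contained in the other, whose last edges are within distance $7\mu$ of $e$.
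\medskip

Let $v$ be the terminal vertex. First suppose that its total weight is at least 7, possibly infinite. Rotate around $v$, starting from $e$, across three corners. If $e$ is the first edge of the path, rotate away from the break that follows it in the boundary path. Should we meet a break, then the edge from which we meet it is the first or last edge of an arc, and there is a marked edge within distance $3\mu$ of $e$. Otherwise, we pass two edges at which the accumulated weight lies between 2 and 5. Both are straight continuations, and both are within distance $3\mu$ of $e$.

Now suppose that $v$ is as in \eqref{eqn:small}. Then all edges at $v$ are within distance $3\mu$ of $e$. Call an edge \emph{thin at $v$} if it lies between two smooth corners at $v$. In the last two cases of \eqref{eqn:small}, every edge has two straight continuations. In the second and third cases, there is one thin edge, and it forms a straight turn with each of the other edges. Thus, we find two straight continuations unless $v$ has type $(2,2)$ or $e$ is not thin at $v$, and in these remaining cases we can continue along a thin edge.

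This thin edge is traversed by two arcs, which lie in distinct sheets because move (B) does not apply. Continue through vertices of type $(2,2)$ for as long as possible. We stay on the same two arcs, so we move a total distance of at most $\mu$. At the vertex where we stop, either the total weight is at least 7, or the incoming edge is thin and the type is not $(2,2)$. Both situations were treated above, and the claim follows.

\medskip
If there is no marked edge within distance $8\mu t$ of the edge $1$, then $t$ applications of the claim produce $2^t$ distinct straight paths, and hence $2^t$ distinct vertices of $D$. Since $D$ has $O(\ell)$ vertices, some marked edge $g$ satisfies
$$|g|\leqslant d_M(1,g)=O(\mu\log\ell)=O(t_sr_s).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G$ is finitely presented. By Propositions~\ref{prop:ah} and~\ref{prop:upper}, it remains to show that $e^{\varphi}\preceq\Div^G$.

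We have $d(z_0^n,z_1^n)\leqslant2n$, and $|z_i^n|\geqslant n/C$ by Lemmas~\ref{lem:angles} and~\ref{lem:excursion}. For large $n$, the definition of divergence therefore provides a path from $z_0^n$ to $z_1^n$ of length $\ell\leqslant\Div^G(2n)+1$ all of whose vertices have word length at least $n/C$. Proposition~\ref{prop:lower} gives $s$ with $n=O(t_sr_s)$ and $t_s=O(\log\ell)$. By \eqref{eqn:regular} and \eqref{eqn:scales},
$$\varphi(n)=O(\varphi(t_sr_s))=O(t_s)=O(\log\ell).$$
Hence, $\Div^G(2n)+1\geqslant e^{\varphi(n)/C}$, and the lower bound in \eqref{eqn:regular} yields $e^\varphi\preceq\Div^G$.
\end{proof}

\end{document}
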